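# THE NUMBER OF MODULI OF A-GRADED ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold's $\mathcal A$-graded algebras have no moduli when there are three generators, and Sturmfels found a modulus for four generators. We determine how many moduli can occur with $n$ generators of degree at most $N$. The maximum is $N/3+O(1)$ for $n=4$, has order $N$ for $n=5$, and has order $N\log N$ for every $n\ge6$. For $n=4$ the maximal number of monomial algebras is the Fibonacci number $F_N$, up to a polynomial factor. Four generators also suffice for exponentially many components of the parameter space, and for a standard monomial that is not a vertex of its fiber.

## 1. Introduction

How large can a family of graded algebras be if no graded component has dimension greater than one? Let $\mathcal A=\{a_1,\dots,a_n\}$ be a set of positive integers and $k$ an algebraically closed field. Grade $k[\mathbf x]=k[x_1,\dots,x_n]$ by $\deg x_i=a_i$. A homogeneous ideal $I$ and its quotient $R$ are *$\mathcal A$-graded* if $\dim R_b=1$ for every $b\in\mathbf N\mathcal A$.

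If $I$ is a monomial ideal, then $R$ is a *mono-AGA*, and the monomials outside $I$ are *standard*. A mono-AGA thus amounts to a set of monomials, closed under division, with one member in each degree $b\in\mathbf N\mathcal A$. An $\mathcal A$-graded algebra is *coherent* if it is defined by an initial ideal of the toric ideal, up to scaling the variables.

The $\mathcal A$-graded ideals are the points of a projective scheme $\mathcal P_{\mathcal A}$, the toric Hilbert scheme [11, §5], [9], [5]. The isomorphism classes of algebras are the orbits of the torus $(k^*)^n$. The *number of moduli* $\mu(\mathcal A)$ is the maximum, over all irreducible invariant subvarieties $Z\subseteq\mathcal P_{\mathcal A}$, of the codimension of a general orbit in $Z$. Let $M(\mathcal A)$ be the number of mono-AGAs.

**Theorem 1.1.** (Arnold, Korkina, Post, Roelofs [1], [6]; Sturmfels [11, Theorem 2.1]) *For $n\le 3$ all $\mathcal A$-graded algebras are coherent, and $\mu(\mathcal A)=0$. For $\mathcal A=\{1,3,4,7\}$ there is an incoherent mono-AGA, and $\mu(\mathcal A)\ge1$.*

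Later work has mostly concerned gradings by $\mathbf Z^d$. If $n-d\le2$, then all algebras are coherent and $\mathcal P_{\mathcal A}$ is smooth and irreducible [4], [9]. In general $\mathcal P_{\mathcal A}$ can be disconnected [10]. Its incoherent components are studied in [2]. The result closest to ours is that of Maclagan and Thomas [8, Theorem 4.1], who found components of arbitrarily large dimension for $d=2$ and $n=5$. We borrow their idea of varying many binomials independently.

We return to Arnold's case $d=1$ and prove matching upper and lower bounds for every $n$. Let $\mu_n(N)$ and $M_n(N)$ be the maxima of $\mu(\mathcal A)$ and $M(\mathcal A)$ over all $n$-element sets $\mathcal A\subseteq\{1,\dots,N\}$. The Fibonacci numbers are indexed by $F_1=F_2=1$.

**Theorem 1.2.** *Fix $n$ and let $N\to\infty$.*

(a) *For four generators,*
$$\lfloor N/3\rfloor-1\le\mu_4(N)\le N/3+O(1),\qquad F_N\le M_4(N)\le N^{O(1)}F_N .$$

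(b) *Both $\mu_5(N)$ and $\log M_5(N)$ are $\Theta(N)$.*

(c) *For $n\ge 6$, both $\mu_n(N)$ and $\log M_n(N)$ are $\Theta(N\log N)$.*

Since $\dim\mathcal P_{\mathcal A}-n\le\mu(\mathcal A)\le\dim\mathcal P_{\mathcal A}$, the maximal dimension of $\mathcal P_{\mathcal A}$ satisfies the same estimates.

Section 2 contains the constructions with four generators, including the answer to a question in [11, §3]. Section 3 gives the upper bounds in (b) and (c), and Section 4 those in (a). The family with $N\log N$ moduli is built in Section 5. Open problems are listed in Section 6.

## 2. Large families with four generators

**Theorem 2.1.** *Let $N\ge6$ and $\mathcal A_N=\{1,N-2,N-1,N\}$. Then $M(\mathcal A_N)\ge F_N$ and $\mu(\mathcal A_N)\ge\lfloor N/3\rfloor-1$.*

*Proof:* Call the variables $x,y,z,w$. The semigroup $H=\langle N-1,N\rangle$ is the union of the intervals $[t(N-1),tN]$. Its gaps are the distinct degrees of the monomials
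$$X_{ij}=x^iw^{N-1-i-j}\qquad(i,j\ge1,\ i+j\le N-1).$$
On the triangle $\Delta=\{(i,j):i,j\ge1,\ i+2j\le N\}$ there is a second monomial of the same degree,
$$Y_{ij}=y^jz^{N-i-2j}.$$
Order $\Delta$ by setting $(i,j)\preceq(i',j')$ if $i\ge i'$ and $j\le j'$. For a down-set $D\subseteq\Delta$, let $\Gamma_D$ consist of the $Y_f$ with $f\in D$, the $X_f$ for all other gaps, and the $z^cw^t$ with $c<N$. This set has one monomial in each degree.

It is closed under division. Indeed, apart from powers of $z$ or $w$, the quotients to be checked are
$$Y_{ij}/z=Y_{i+1,j},\quad Y_{ij}/y=Y_{i+2,j-1},\quad X_{ij}/w=X_{i,j+1},\quad X_{ij}/x=X_{i-1,j+1}.\tag{2.1}$$
The first two indices lie below $(i,j)$. If either of the last two lies in $D$, then $(i,j)$ lies in $\Delta$, and hence in $D$. So $\Gamma_D$ defines a mono-AGA.

A down-set with $s$ non-empty rows is given by the left ends $1\le i_1\le\dots\le i_s\le N-2s$ of these rows. The number of down-sets is therefore $\sum_s\binom{N-1-s}{s}=F_N$.

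Now let $C\subseteq\Delta$ be an antichain, let $D$ be the down-set it generates, and put
$$\Sigma=\Gamma_D\cup\{X_f:f\in C\}\cup\{z^cw^t:c,t\ge0\}.$$
By (2.1), $\Sigma$ is closed under division, and $X_f,Y_f$ are maximal in $\Sigma$ for $f\in C$. Choose non-zero constants $c_0$ and $c_f$. Let $I_{C,c}$ be the vector space spanned by the monomials outside $\Sigma$ together with
$$X_f-c_fY_f\quad(f\in C)\qquad\text{and}\qquad k[z,w]\cdot(w^{N-1}-c_0z^N).\tag{2.2}$$
The products of $w^{N-1}$ or $z^N$ with $x$ or $y$ lie outside $\Sigma$. Hence $I_{C,c}$ is an ideal, and it is $\mathcal A$-graded.

Take $C=\{(j,j):1\le j\le N/3\}$. The family (2.2) has dimension $\lfloor N/3\rfloor+1$. The torus acts on its parameters through the vectors
$$(j,\,-j,\,3j-N,\,N-1-2j),\qquad 0\le j\le N/3.$$
These span a plane, so the orbits have dimension $2$. ∎

Unlike the case of three generators, the parameter space can have many components.

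**Theorem 2.2.** *For $N\ge9$ the scheme $\mathcal P_{\mathcal A_N}$ has at least $2^{N/4-3}$ irreducible components.*

*Proof:* Consider antichains $C=\{(i_1,1),\dots,(i_s,s)\}\subseteq\Delta$ such that
$$(i_1,i_2,i_3)=(1,2,3),\qquad i_{j+1}-i_j\in\{1,2\},\qquad i_s+2s\ge N-2.$$
Each step raises $i_j+2j$ by $3$ or $4$, so there are at least $2^{\lfloor (N-9)/4\rfloor}$ such antichains. Every point of $\Delta$ is comparable to a point of $C$. The families (2.2) are irreducible and pairwise disjoint. It suffices to show that each contains a non-empty open subset of $\mathcal P_{\mathcal A_N}$.

Consider the algebras $R$ in which all members of $\Sigma$ of degree at most $N^2$ are non-zero, and in which the constants defined by $X_{jj}=c_jY_{jj}$ satisfy $c_1c_3\ne c_2^2$. They form a non-empty open set. In such an algebra we have relations
$$xz=\alpha w,\qquad yw=\beta z^2,\qquad xy=\gamma z.$$
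Multiplying $X_{j+1,j+1}=c_{j+1}Y_{j+1,j+1}$ by $zw$ gives $\alpha c_j=\beta c_{j+1}$ for $j=1,2$. Thus $\alpha=\beta=0$. Then $\gamma zw=xyw=0$, so $\gamma=0$.

We claim that every monomial outside $\Sigma$ of degree at most $N^2-N$ vanishes in $R$. Only $x^iw^t$ and $y^jz^c$ with $i,j\ge1$ remain to be considered. If the degree lies in $H$, the monomial is a scalar multiple of a monomial in $z,w$. Multiplication by $z$, respectively $w$, shows that the scalar is zero. This disposes of $x^{N-1}$, $y^{N-1}$ and their multiples, and then of everything except the $X_f$ and $Y_f$.

Let $(i_0,j_0)\in C$, and suppose $(i,j)\succ(i_0,j_0)$. If $j>j_0$, then $wX_{ij}=X_{i,j-1}\ne0$ while $wY_{ij}=0$, so $Y_{ij}=0$. If $j=j_0$, then $Y_{ij}=zY_{i+1,j}$ is a scalar multiple of $zX_{i+1,j}=0$.

Suppose instead $(i,j)\prec(i_0,j_0)$. If $i>i_0$, then $zY_{ij}=Y_{i-1,j}\neq0$ while $zX_{ij}=0$, so $X_{ij}=0$. If $i=i_0$, then $X_{ij}=wX_{i,j+1}$ is a scalar multiple of $wY_{i,j+1}=0$.

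This proves the claim. So the ideal of $R$ agrees with some $I_{C,c}$ up to degree $N^2-N$. Both ideals are generated in these degrees [11, Proposition 2.3], hence they are equal. ∎

The *fiber* of a monomial is the convex hull of the exponent vectors of all monomials of its degree. Standard monomials of coherent mono-AGAs are vertices of their fibers. Sturmfels gave a mono-AGA with a non-vertex standard monomial for $n=5$, and left the case $n=4$ open [11, §3].

**Theorem 2.3.** *For $\mathcal A=\{14,16,19,59\}$ there is a mono-AGA with a standard monomial that is not a vertex of its fiber.*

*Proof:* Give $x,y,z,w$ the degrees $19,16,14,59$, and let
$$I=\langle x^4,\ y^5,\ z^5,\ x^3y,\ y^4z,\ xz^4\rangle .$$
By inclusion and exclusion, $100-51+11-1=59$ monomials in $x,y,z$ lie outside $I$. The semigroup algebra $k[\mathbf N\mathcal A]$ is free of rank $59$ over $k[w]$. So $I$ is $\mathcal A$-graded provided these monomials span $k[\mathbf N\mathcal A]/\langle w\rangle$.

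In $k[\mathbf N\mathcal A]$ we have
$$x^3y=zw,\quad y^4z=xw,\quad xz^4=yw,\quad x^4z^3=x^2y^5=y^3z^5=w^2,$$
$$x^4=y^3z^2,\quad y^5=x^2z^3,\quad z^5=x^2y^2 .$$
By the first line, a monomial of $I$ that is non-zero modulo $w$ has the form $x^{4+i}z^l$ with $l\le2$, or $x^ly^{5+i}$ with $l\le1$, or $y^lz^{5+i}$ with $l\le2$. The second line rewrites these as $x^iy^3z^{l+2}$, $x^{l+2}y^iz^3$ and $x^2y^{l+2}z^i$. Each result either lies outside $I$ or is divisible by $x^3y$, $y^4z$ or $xz^4$. This proves the spanning property.

The monomial $x^2y^3z^3$ is standard. Its exponent vector is the average of those of $x^6z$, $y^8$ and $yz^8$, and all four have degree $128$. ∎

## 3. Upper bounds for any number of generators

Let $u\neq v$ be monomials of equal degree. The binomial $u-v$ is *primitive* if the only pairs of divisors $u'\mid u$, $v'\mid v$ of equal degree are $(1,1)$ and $(u,v)$. Throughout, $\max\mathcal A\le N$. We use Lambert's theorem [7]: *each monomial of a primitive binomial has at most $N$ factors.*

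Fix an $\mathcal A$-graded algebra $R=k[\mathbf x]/I$. Join two non-zero monomials of degree $b>0$ if they share a variable, and let $\kappa_b$ be the number of components of this graph. Different components use disjoint sets of variables. Two monomials in different components form a *split pair*.

**Lemma 3.1.** (a) *We have $\dim\mathcal P_{\mathcal A}\le\max_R\sum_b(\kappa_b-1)$.*

(b) *Let $(u,v)$ be a split pair, $u'$ a proper divisor of $u$, and $v'$ a non-zero monomial of the same degree as $u'$. Then $v'$ is coprime to $v$.*

*Proof:* The homogeneous coordinates on $\mathcal P_{\mathcal A}$ are the images in $R_b$ of the monomials of degree $b$, for all $b$ up to a large bound. Stratify by their vanishing. The ratio of two non-zero monomials sharing a variable equals a ratio in lower degree. So on each stratum, degree $b$ contributes at most $\kappa_b-1$ new parameters. This proves (a).

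For (b), the monomial $v'u/u'$ is non-zero and shares a variable with $u$. Hence it shares none with $v$. ∎

By (b), split pairs give primitive binomials. Moreover:

> (3.1) Among the split pairs $(u,v)$ with prescribed supports, no $u$ properly divides another, and no $v$ properly divides another.

We also record the following observation.

> (3.2) In the lowest degree where two mono-AGAs differ, their standard monomials $u,v$ give a primitive binomial.

Indeed, the proper divisors of $u$ and $v$ are standard in both algebras. A non-trivial pair $u',v'$ would therefore satisfy $u'=v'$ and $u/u'=v/v'$.

**Theorem 3.2.** *Both $\dim\mathcal P_{\mathcal A}$ and $\log_2M(\mathcal A)$ are at most $G=2n^2N(1+\log_2N)$. For $n\le5$ both are $O(N)$.*

*Proof:* We first show that a monomial $\mathcal A$-graded ideal has at most $G$ minimal generators. Each generator forms a primitive binomial with the standard monomial of its degree, so its exponents are at most $N$.

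Fix a variable $x_i$ and a power of two $K\le N$. Consider the generators $g$ whose largest exponent is that of $x_i$ and lies in $[K,2K)$. The monomials $g/x_i^j$ with $1\le j\le K$ are standard, pairwise distinct, and of degree less than $2nKN$. Hence there are at most $2nN$ such generators. Summing over $i$ and $K$ gives the bound $G$. By passing to an initial ideal, the bound extends to all $\mathcal A$-graded ideals.

For each component in degree $b$, define a linear map $k[\mathbf x]_b\to R_b$ that is the quotient map on that component and zero on all other monomials. These $\kappa_b$ maps are independent and vanish on $\langle\mathbf x\rangle I$. So $I$ has at least $\kappa_b-1$ minimal generators of degree $b$. Lemma 3.1 now gives $\dim\mathcal P_{\mathcal A}\le G$.

Next, try to build a mono-AGA at random, by increasing degree. In degree $b$, choose uniformly among the $s_b$ monomials all of whose proper divisors have been chosen, and stop if there are none. For a given mono-AGA, the $s_b-1$ rejected monomials are minimal generators. It therefore arises with probability $\prod_b s_b^{-1}\ge2^{-G}$. Hence $M(\mathcal A)\le2^G$.

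If $n\le5$, one side of every primitive binomial involves at most two variables. An antichain of such monomials has $O(N)$ elements, so (3.1) gives $\sum(\kappa_b-1)=O(N)$. By (3.2), a mono-AGA is determined by at most ten staircases in the square $[0,N]^2$. This leaves $2^{O(N)}$ possibilities. ∎

## 4. The sharp upper bounds for four generators

**Theorem 4.1.** *If $n=4$, then $\dim\mathcal P_{\mathcal A}\le N/3+O(1)$ and $M(\mathcal A)\le N^{O(1)}F_N$, with absolute constants.*

We may assume that $N$ is large and that $\gcd\mathcal A=1$. Put $a=(a_1,\dots,a_4)$ and $L=\{f\in\mathbf Z^4:a\cdot f=0\}$. For $f\in L$, let $f^+$ and $f^-$ be the monomials given by its positive and negative parts. Call $f$ *$E$-deep* if $f^+-f^-$ is primitive and $f$ has two coordinates $\ge E$ and two coordinates $\le-E$.

The *$E$-border* of a mono-AGA is its set of standard monomials $x_i^\alpha x_j^\beta$ with $i\neq j$, $\alpha<E$ and $\beta\le N$. There are at most $\binom{N+1+E}{E}^{12}$ possible borders.

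**Lemma 4.2.** (a) *In any $\mathcal A$-graded algebra, $\sum(\kappa_b-1)$ is at most $12E+O(1)$ plus the number of degrees containing a split pair $(f^+,f^-)$ with $f$ an $E$-deep vector.*

(b) *If two distinct mono-AGAs have the same $E$-border, then for some $E$-deep $f$ the monomial $f^+$ is standard in one and $f^-$ in the other.*

*Proof:* By (3.1), only $O(1)$ degrees contain a split pair with a pure power. They include all degrees with $\kappa_b\ge3$. The remaining split pairs belong to one of the three partitions of the variables into two pairs. For each partition, any one of the four exponents determines the degree, again by (3.1). So at most $12E$ of these degrees involve an exponent below $E$. This proves (a). Part (b) follows from (3.2), since neither $u$ nor $v$ can belong to a border. ∎

Fix $\varepsilon>0$ so small that, for $E=\lceil\varepsilon N\rceil$, the term $12E+O(1)$ is at most $N/3$ and there are at most $F_N$ borders. If no $\lceil\varepsilon N\rceil$-deep vector exists, Theorem 4.1 follows. From now on we assume that one exists.

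**Lemma 4.3.** *The lattice $L$ contains a saturated sublattice $P$ of rank two which belongs to a finite list independent of $N$ and $\mathcal A$.*

*Proof:* Let $f$ be $\lceil\varepsilon N\rceil$-deep. By primitivity, no point of $L$ has distance less than $\varepsilon N/2$ from $f/2$. The covering radius of $L$ is at most $3\lambda_3/2$, where $\lambda_1\le\lambda_2\le\lambda_3$ are the successive minima. So $\lambda_3\ge\varepsilon N/3$.

Minkowski's second theorem [3] gives $\lambda_1\lambda_2\lambda_3=O(\det L)$, and $\det L=\|a\|\le2N$. Since $\lambda_1\ge 1$, we get $\lambda_2=O(1)$. Let $P$ be the intersection of $L$ with the plane spanned by two independent vectors of length at most $\lambda_2$. ∎

Extend $a$ to a basis $a,\psi$ of $P^\perp\cap\mathbf Z^4$. The *level* $\ell(f)=\psi\cdot f$ maps $L$ onto $\mathbf Z$ with kernel $P$. Number the variables so that $\psi_1/a_1\ge\dots\ge\psi_4/a_4$. The integers
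$$q_{ij}=\psi_ia_j-\psi_ja_i\ge0\qquad(i<j)$$
are the Plücker coordinates of $P^\perp\cap\mathbf Z^4$, so they are bounded. The lattice $P$ contains
$$\begin{aligned}h&=(q_{23},-q_{13},q_{12},0),& e&=(q_{24},-q_{14},0,q_{12}),\\ h'&=(0,q_{34},-q_{24},q_{23}),& e'&=(q_{34},0,-q_{14},q_{13}).\end{aligned}$$
We now let $E$ be a constant, large compared with all data attached to the finite list. From here on, *deep* means $E$-deep.

**Lemma 4.4.** *We have $q_{23}>0$. Up to sign, every deep vector $f$ has level $1$ and sign pattern $(+,+,-,-)$, and then $f_2\le N/q_{23}$.*

*Proof:* Let $f$ be deep. Every point of $L\otimes\mathbf R$ of integer level is within bounded distance of $L$. If $|\ell(f)|\ne1$, then $\theta f$ has integer level for some $\theta\in[1/3,1/2]$. A nearby lattice point contradicts primitivity.

Next, $P$ meets the closed orthant of $f$ only in $0$. Otherwise it would contain a bounded non-zero vector of that orthant, again contradicting primitivity. By linear programming duality, some combination $\alpha\psi+\beta a$ lies in the open orthant of $f$. Hence $f$ has signs $\pm(+,+,-,-)$, and $\psi_2/a_2>\psi_3/a_3$. The remaining assertions follow from the identity
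$$q_{13}f_1+q_{23}f_2-q_{34}f_4=a_3\,\ell(f).\qquad∎$$

Deep vectors are henceforth taken to have level $1$. Replacing $\psi$ by $-\psi$ and reversing the numbering exchanges $q_{13}$ and $q_{24}$. So we may assume $q_{13}\ge q_{24}$. Put $p=q_{13}$ and $q=q_{23}$. Then
$$p\ge2.\tag{4.1}$$
Indeed, $q_{14}$ and $q_{24}$ are positive because $q_{23}$ is. If $p=1$, the Plücker relation $q_{13}q_{24}=q_{12}q_{34}+q_{14}q_{23}$ forces $h=(1,-1,0,0)$ or $h'=(0,0,-1,1)$. This is impossible because the $a_i$ are distinct.

*Proof of Theorem 4.1:* We first bound the dimension. Fix $R$, and take $s$ deep vectors that give split pairs in distinct degrees. By (3.1) they can be listed with strictly increasing first coordinates and strictly decreasing second coordinates.

Let $f'$ come $q$ places after $f$ in this list, so that $f_1'\ge f_1+q$. Suppose $f_2'\ge f_2-p$. The vector $g=f+h$ has signs $(+,+,-,-)$, with $g^+\mid f'^+$ and $g^-\mid f^-$. In particular $g^+$ and $g^-$ are non-zero in $R$. Since $f$ and $f'$ have different degrees, one of these two divisibilities is proper. This contradicts Lemma 3.1(b).

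Therefore $f_2'\le f_2-p-1\le f_2-3$. Lemma 4.4 gives $3\lfloor(s-1)/q\rfloor\le N/q$, so $s\le N/3+q$. The dimension bound follows from Lemmas 3.1(a) and 4.2(a).

We now count mono-AGAs. There are $N^{O(1)}$ borders. If $q_{12}=0$, then $x_1^q$ and $x_2^p$ have equal degree, so $f^+$ is never standard for deep $f$. The border then determines the algebra. The case $q_{34}=0$ is symmetric. We may therefore assume that all $q_{ij}$ are positive. Put
$$K=\{v\in P:v_3,v_4\ge0\},\qquad K'=\{v\in P:v_1,v_2\ge0\}.$$
These are the points of $P$ in the real cones spanned by $h,e$ and by $h',e'$. To a mono-AGA attach the set
$$S=\{f\text{ deep}:f^-\text{ is standard}\}+K+K'.$$

We claim that $f'^+$ is not standard if $f'\in S$ is deep. Choose a deep $f$ with $f^-$ standard such that $Q=(f+K)\cap(f'-K')$ is non-empty. Each $g\in Q$ satisfies
$$0<f_1\le g_1\le f_1',\qquad g_2\le f_2',\qquad f_3\le g_3,\qquad f_4\le g_4\le f_4'<0.$$
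A vector of level $1$ is determined by its first and last coordinates, so $Q$ is finite. Choose $g\in Q$ with $g_2-g_3$ maximal.

Suppose $g_2<0$. Then $g-f=\alpha h+\beta e$ has second coordinate below $-E$, so $\alpha\ge1$ or $\beta\ge1$. Subtract $h$ or $e$ from $g$ accordingly. The result is still in $f+K$. Its first coordinate has decreased and its second is below $E\le f_2'$, so it is still in $f'-K'$. But $g_2-g_3$ has increased, a contradiction. Symmetrically, adding $h'$ or $e'$ rules out $g_3>0$.

Thus $g^+\mid f'^+$ and $g^-\mid f^-$. The monomials $g^+$ and $g^-$ cannot both be standard, which proves the claim.

By the claim and Lemma 4.2(b), a mono-AGA is determined by its border and the deep vectors in $S$. If $S\ne\emptyset$, define
$$\tau(j)=\min\{g_1:g\in S,\ g_2\le j\}.$$
Since $S+K'=S$, a vector $f$ of level $1$ lies in $S$ exactly when $f_1\ge\tau(f_2)$. Since $S+h\subseteq S$, inequality (4.1) gives
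$$\tau(j)\le\tau(j-1)\le\tau(j-2)\le\tau(j)+q .$$
Only the range $0\le j\le J=\lfloor N/q\rfloor$ matters, and $1\le\tau(J)\le N$. The $J$ successive differences are non-negative, and any two consecutive ones have sum at most $q$.

For $q=1$ there are $F_{N+2}$ such sequences. For $q\ge2$ we have $\binom{q+2}{2}\le6^{q/2}$, so their number is at most
$$\binom{q+2}{2}^{\lceil J/2\rceil}=O(6^{N/4})=O(F_N).\qquad∎$$

## 5. Six generators

An *exchange* in a mono-AGA is a pair $(u,g)$ of monomials of equal degree, where $u$ is a maximal standard monomial and $g$ is a minimal non-standard one. Exchanges are special cases of the flips of [8].

Suppose we have $s$ exchanges $(u_i,g_i)$ in distinct degrees, and no $u_i$ divides any $g_j$. Adjoining the $g_i$ to the standard monomials gives a set closed under division, in which all $u_i$ and $g_i$ are maximal. The monomials outside this set and the binomials $c_ig_i-c_i'u_i$ span an $\mathcal A$-graded ideal, for any points $(c_i:c_i')\in\mathbf P^1$. Hence
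$$\mu(\mathcal A)\ge s-n,\qquad M(\mathcal A)\ge2^s.\tag{5.1}$$

**Theorem 5.1.** *Let $m=F_\nu$, $r=F_{\nu-1}$ and*
$$\mathcal A=\{m,\ m+1,\ m+2,\ m+3,\ r,\ m-r\}.$$
*For large $\nu$, both $\mu(\mathcal A)$ and $\log M(\mathcal A)$ are at least a positive constant times $m\log m$.*

We shall find on the order of $m$ exchanges for each of about $\log m$ convergents of $r/m$. Call the variables $x_0,x_1,x_2,x_3,y,z$. Write $\|s\|$ for the distance from $s$ to $m\mathbf Z$. We need three familiar properties of Fibonacci numbers, for $3\le j\le\nu-1$:
$$F_jr-F_{j-1}m=(-1)^{j-1}F_{\nu-j},\qquad m/3\le F_jF_{\nu-j}\le m;\tag{5.2}$$
$$\|\delta r\|\ge F_{\nu-j+1}\ \text{ if }0<\delta<F_j,\qquad \delta\,\|\delta r\|\ge m/3\ \text{ if }0<\delta<m;\tag{5.3}$$

> (5.4) For $3\le T\le m$, every closed arc of length $T$ in $\mathbf R/m\mathbf Z$ contains some $\delta r$ with $0\le\delta<6m/T$.

The first part of (5.3) is the best approximation property of convergents, and the second part follows from it and (5.2). For (5.4), take the least $F_j\ge3m/T$. By (5.2), $\delta r/m$ is within $1/F_j$ of $\delta F_{j-1}/F_j$ for $0\le\delta<F_j$. The latter numbers run through all multiples of $1/F_j$ modulo $1$.

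Let $B=\langle m,\dots,m+3\rangle$. A number $b=tm+s$ with $0\le s<m$ lies in $B$ exactly when $s\le3t$. In that case let $W(b)$ be the unique monomial $x_i^\alpha x_{i+1}^\beta$ with $t$ factors whose indices sum to $s$. These monomials form a set closed under division.

Let $\omega(u)$ count the factors $x_0$ and $x_3$ in a monomial $u$. Replacing $x_ix_j$ by $x_{i+1}x_{j-1}$, for $j\ge i+2$, lowers $\omega$. Consequently:

> (5.5) If $b\in B$ and $3\lfloor b/m\rfloor<m$, then $W(b)$ is the unique minimizer of $\omega$ among the monomials in $x_0,\dots,x_3$ of degree $b$.

Let $\eta(b)$ and $\zeta(b)$ be the least non-negative integers with $b-\eta r\in B$ and $b-\zeta(m-r)\in B$. When they exist, put
$$Y_b=y^{\eta}\,W(b-\eta r),\qquad Z_b=z^{\zeta}\,W(b-\zeta(m-r)).$$
Each of the sets $\{Y_b\}$ and $\{Z_b\}$ is closed under division. Since $\deg yz=m$, at least one of $Y_b,Z_b$ exists for every $b\in\mathbf N\mathcal A$. For $b\in B$ they coincide.

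Call $b$ *contested* if both exist and $b\notin B$. Then $3\lfloor b/m\rfloor<m$. For contested $b$ define
$$c(b)=\Big\lceil10^5\max\Big(1,\frac{m}{(\eta+\zeta)^2}\Big)\Big\rceil,\qquad \sigma(b)=c(b)\,(\eta-\zeta)+\omega(Y_b)-\omega(Z_b).$$
With $T=b/m$ we have
$$c(b)\ge100\,T^2/m.\tag{5.6}$$
This is clear if $T^2\le12m$. Otherwise (5.4) gives $\delta<6m/T\le T/2$ such that $b-\delta r$ has residue in $[0,T]$ modulo $m$. As $b-\delta r\ge Tm/2$, this number lies in $B$. So $\eta<6m/T$. Likewise $\zeta<6m/T$, and (5.6) follows.

**Lemma 5.2.** *Let $b'$ be contested and let $Y_b=vY_{b'}$ for a variable $v$. Then $b$ is contested. If $\sigma(b)\le0$, then either $\sigma(b')<0$, or else $\sigma(b')=\sigma(b)=0$ and $Z_b=vZ_{b'}$. The same holds with $Y$ and $Z$ interchanged and $\sigma$ replaced by $-\sigma$.*

*Proof:* If $v=x_i$, put $Z^*=vZ_{b'}$. If $v=y$, put $Z^*=x_0Z_{b'}/z$. This is a monomial of degree $b$ not involving $y$, so $Z_b$ exists. Also $b\notin B$, because $y\mid Y_b$. Write the $z$-exponent of $Z^*$ as $\zeta(b)+\delta$ with $\delta\ge0$.

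Suppose $\delta=0$. Then $\eta+\zeta$ is the same for $b$ and $b'$, so $c(b)=c(b')$. By (5.5), $\omega(Z_b)\le\omega(Z^*)$, with equality only if $Z_b=Z^*$. For $v=x_i$ this gives $\sigma(b')\le\sigma(b)$, with equality only if $Z_b=vZ_{b'}$. For $v=y$ it gives $\sigma(b')\le\sigma(b)-2c(b)+1<\sigma(b)$.

Suppose $\delta>0$, and put $T=b/m$ and $T'=b'/m$. The elements of $B$ not exceeding $b$ have residues in $[0,3T]$. Thus $\|\delta r\|\le3T$, and (5.3) gives $\delta\ge m/(9T)$. From $\sigma(b)\le0$ and (5.6) we get
$$\eta(b)-\zeta(b)\le T/c(b)\le\delta/2.$$
Hence $\eta(b')-\zeta(b')\le-\delta/2$. Since $b'\ge r>m/2$, we have $T\le5T'$. Applying (5.6) to $b'$ yields
$$\sigma(b')\le-\frac{100\,T'^2}{m}\cdot\frac{m}{18\,T}+T'<0 .$$
The argument with $y$ and $z$ interchanged is identical. ∎

*Proof of Theorem 5.1:* In a contested degree select $Y_b$ if $\sigma(b)\le0$, and $Z_b$ otherwise. In every other degree select the only candidate. By Lemma 5.2 the selection is closed under division, so it defines a mono-AGA.

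Suppose $b$ is contested, with $\sigma(b)=0$, $x_3\mid Y_b$ and $x_0\mid Z_b$. We claim that $(Y_b,Z_b)$ is an exchange. The two monomials are coprime, so Lemma 5.2 shows that every $Z_b/v$ is selected. If some $vY_b$ were selected, it would equal some $Y_{b''}$, and Lemma 5.2 would give $Z_{b''}=vZ_b$. The first equality requires $v\in\{y,x_2,x_3\}$ and the second $v\in\{z,x_0,x_1\}$. This proves the claim.

No such $Y_b$ divides any $Z_{b'}$, since only the former involves $y$. It remains to count these degrees.

Choose an even $j$ with $10^9\le F_j\le\sqrt m/20$. Put $q=F_j$ and $g=F_{\nu-j}$. By (5.2) we have $qg\ge m/3$ and $g\ge100q$. Choose integers $i,\alpha,\beta,t,t'$ with
$$|2i-q|\le10^{-8}q,\quad 0\le\alpha,\beta\le g/10,\quad 3t=g+\alpha+\beta,\quad t'=t+F_{j-1}-q+i .$$
Then $t>\beta$ and $t'>\alpha$. By (5.2) the monomials
$$Y=y^ix_2^\beta x_3^{t-\beta},\qquad Z=z^{q-i}x_0^{t'-\alpha}x_1^\alpha$$
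have the same degree $b=ir+tm+g+\alpha$. Moreover
$$3b/m\le1.2g+3q+3<1.5g\le F_{\nu-j+1}.$$
If $\eta(b)<i$ or $\zeta(b)<q-i$, the difference $\delta$ would satisfy $0<\delta<q$ and $\|\delta r\|\le3b/m$. This contradicts (5.3). Hence $b$ is contested, $Y=Y_b$ and $Z=Z_b$. We obtain
$$\sigma(b)=c(b)(2i-q)+(q-i-F_{j-1})+\alpha-\beta .$$

Here $c(b)$ depends only on $q$ and is at most $6\cdot10^5g/q$. So the sum of the first two terms is an integer of absolute value at most $g/50$, independent of $\alpha$ and $\beta$. For each $i$, at least $g/50$ admissible pairs $(\alpha,\beta)$ therefore give $\sigma(b)=0$. There are at least $10^{-9}q$ values of $i$.

Each $j$ thus supplies at least a constant times $m$ exchanges, and the number of admissible $j$ has order $\log m$. All the degrees are distinct, because $b$ determines $Y_b$ and $Z_b$, hence $q,i,\alpha,\beta$. Now apply (5.1). ∎

*Proof of Theorem 1.2:* Part (a) is Theorems 2.1 and 4.1. The upper bounds in (b) and (c) are Theorem 3.2.

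Adjoining an element of $\mathbf N\mathcal A$ to $\mathcal A$ decreases neither $\mu$ nor $M$, since the new variable can be set to zero. For (b), adjoin $2$ to $\mathcal A_N$. For (c), adjoin $2m,3m,\dots,(n-5)m$ to the set in Theorem 5.1, where $m$ is the largest Fibonacci number not exceeding $N/n$. ∎

## 6. Open problems

Our argument does not determine the additive constant in Theorem 1.2(a).

**Problem 6.1.** *Is $\mu_4(N)=\lfloor N/3\rfloor-1$ for all large $N$?*

For more generators we have found only the order of growth.

**Problem 6.2.** *Do $\mu_5(N)/N$ and, for $n\ge6$, $\mu_n(N)/(N\log N)$ converge? If so, find the limits.*

Theorem 2.2 counts irreducible components but does not say how they meet.

**Problem 6.3.** *Is $\mathcal P_{\mathcal A}$ connected for every set $\mathcal A$ of four positive integers?*
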